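\documentclass[12pt]{article}
\usepackage{fullpage,amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\confdim}{\mathcal{C}\dim}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Conformal dimension:\\ well approximable vectors and rational lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the conformal dimension of the Jarn\'ik--Besicovitch set of $\tau$-approximable vectors in $\R^n$, $n\ge2$. It equals $(n+2-n\tau)/(1+\tau)$ for $1/n\le\tau\le1$ and vanishes for $\tau>1$. A single quasiconformal homeomorphism of $\R^n$ attains this value for all $\tau\in[1/n,1]$ at once. If the rational points are replaced by random points, the Hausdorff dimension is unchanged but the conformal dimension drops to $0$. We also answer two questions of Hakobyan on products.
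\end{abstract}

\section{Introduction}

An embedding $f$ of a metric space $X$ into a metric space $Y$ is \textit{quasisymmetric} if there is a homeomorphism $\eta$ of $[0,\infty)$ with
$$\frac{d_Y(f(x),f(y))}{d_Y(f(x),f(z))}\le\eta\left(\frac{d_X(x,y)}{d_X(x,z)}\right)$$
for all distinct $x,y,z$. Pansu's \textit{conformal dimension} $\confdim X$ is the infimum of $\dim_H f(X)$ over all such maps \cite{Pansu}. The space is \textit{minimal} if $\confdim X=\dim_HX$.

Families of curves are the classical source of minimal spaces \cite{Pansu,Tyson}. Bishop and Tyson \cite{BT} built minimal Cantor sets. Hakobyan \cite{Hak} found minimal sets of zero length on the line and gave a criterion for minimality in terms of Fuglede's modulus. In the other direction, Kovalev \cite{Kov} proved that $\dim_HX<1$ forces $\confdim X=0$. Recent computations include the Brownian graph, which is minimal \cite{BHL}, and the Brownian sphere, whose conformal dimension is its topological dimension \cite{MT}. Values between these two extremes are harder to find. For the Sierpi\'nski carpet the value is unknown, and its Ahlfors regular version is not attained \cite{CJQ,WWZ}.

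We study the basic fractals of Diophantine approximation,
$$W_n(\tau)=\left\{x\in\R^n:\ \|x-p/q\|_\infty<q^{-1-\tau}\ \text{ for infinitely many }(p,q)\in\Z^n\times\mathbb N\right\}.$$
Dirichlet's theorem gives $W_n(\tau)=\R^n$ for $\tau\le1/n$. For $\tau\ge 1/n$ the Jarn\'ik--Besicovitch theorem \cite{Jar} gives
$$\dim_HW_n(\tau)=\frac{n+1}{1+\tau}.$$
McMullen \cite{McM} showed that quasiconformal maps cannot lower the dimension of the set of badly approximable vectors. For well approximable vectors they can, but only by a definite amount.

\begin{theorem}\label{A}
Let $n\ge2$. Then
$$\confdim W_n(\tau)=\begin{cases}\dfrac{n+2-n\tau}{1+\tau},&\quad 1/n\le\tau\le1,\\[2mm] 0,&\quad \tau>1.\end{cases}$$
There is a quasiconformal homeomorphism $f$ of $\R^n$ such that
$$\dim_Hf(W_n(\tau))=\confdim W_n(\tau)\quad\text{for every }\tau\in[1/n,1].$$
For $\tau>1$ the infimum $0$ is approached by quasiconformal homeomorphisms of $\R^n$.
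\end{theorem}

In the plane, for instance, the dimension $3/(1+\tau)$ can be lowered to $(4-2\tau)/(1+\tau)$ and no further. As $\tau$ increases from $1/n$ to $1$, the conformal dimension runs through all of $[1,n]$. Except at $\tau=1/n$, it is strictly smaller than the Hausdorff dimension.

The formula has a simple meaning. In a unit cube there are about $Q^{n+1}$ rational points with denominator close to $Q$, and each carries a ball of radius about $Q^{-1-\tau}$. A ball far from all rational points of equal or smaller denominator can be shrunk. At most about $Q^{n+2-n\tau}$ balls are not isolated in this sense. Balls can fail to be isolated by lining up along a rational line, and then they fill a tube that no quasisymmetric map can make small. This effect is arithmetic, and it disappears for random centers.

\begin{theorem}\label{B}
Let $n\ge 2$ and $\alpha>1/n$, and let $x_1,x_2,\dots$ be independent uniform points of $[0,1]^n$. Almost surely, quasiconformal homeomorphisms of $\R^n$ map $\limsup_iB(x_i,i^{-\alpha})$ onto sets of arbitrarily small Hausdorff dimension.
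\end{theorem}

This random set has Hausdorff dimension $1/\alpha$ (see \cite{JJ}). For $\alpha=(1+\tau)/(n+1)$ it has the same dimension as $W_n(\tau)$.

Hakobyan \cite{Hak} asked whether a minimal product must have a minimal factor, and whether two sets of dimension less than $1$ can have a product of conformal dimension at least $1$. Our lower bound answers both questions, with $G_\delta$ rather than compact sets.

\begin{theorem}\label{C}
Let $\tau>1$, so that $\dim_HW_1(\tau)<1$ and $\confdim W_1(\tau)=0$. For every $n\ge2$ the product $W_1(\tau)^n$ is minimal, of dimension $n-1+2/(1+\tau)$.
\end{theorem}

The upper bounds come from Theorem \ref{Thm1}, which shrinks all isolated balls around an arbitrary sequence of centers by one quasiconformal map. It uses two standard devices: radial stretchings, and slow interpolation across a long annulus (compare \cite{FH}). The difficulty is that the centers are dense and the annuli are nested infinitely often, while the dilatation must stay bounded. Other constructions that lower dimension, for measures, appear in \cite{Tuk,Rom,QW}.

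The lower bounds come from Theorem \ref{Thm2}. Its proof combines the length--area method of \cite{Pansu,Tyson,BT,Hak} with the ideas behind mass transference \cite{BV,AB} and Falconer's sets with large intersection \cite{Fal}. The passage between rational lines and rational points is a case of the transference inequalities of Khintchine and Laurent \cite{Lau}. We prove the form that we need.

\begin{question}
Is the set of singular vectors in $\R^n$, $n\ge 2$, minimal? More generally, can rational lines be used to compute the conformal dimension of other Diophantine sets?
\end{question}

Section \ref{Background} collects the facts we use. Section \ref{Upper} states Theorem \ref{Thm1} and derives the upper bounds, and Section \ref{Proof1} proves it. Section \ref{Lower} states Theorem \ref{Thm2} and derives the lower bounds, and Section \ref{Proof2} proves it.

\section{Background}\label{Background}

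Throughout, $n\ge2$. Balls, distances and diameters are Euclidean unless stated otherwise. We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on the fixed data. Dyadic cubes are half-open, and $\ell(Q)$ is the side length of $Q$. We use repeatedly that $\sum_i(\diam E_i)^s<\infty$ implies $\dim_H\limsup_iE_i\le s$.

Call a metric $\theta$ on $\R^n$ \textit{quasisymmetric} if the identity $\R^n\to(\R^n,\theta)$ is quasisymmetric. Write $|A|_\theta$ for the $\theta$-diameter of $A$. The next lemma is standard; see \cite[Chapter 10]{H}.

\begin{lemma}\label{QS}
(i) A quasisymmetric map on a dense set $E\subset\R^n$ extends to a quasisymmetric map of $\R^n$ into the completion of the target. Hence $\confdim E$ is the infimum of $\dim_H(E,\theta)$ over all quasisymmetric metrics $\theta$ on $\R^n$.

(ii) If $\theta$ is quasisymmetric, $A\subset B$ and $\diam B\le M\diam A<\infty$, then $|B|_\theta\le C|A|_\theta$, where $C$ depends only on $\theta$ and $M$.
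\end{lemma}

If a segment $I$ is covered by sets $F_i$ up to a countable set, then
\begin{equation}\label{chain}
\sum_i|F_i|_\theta\ge|I|_\theta .
\end{equation}
Indeed, for a suitable $y\in I$ the $1$-Lipschitz function $\theta(y,\cdot)$ maps $I$ onto an interval of length $|I|_\theta$.

For an invertible matrix $A$ put $\kappa(A)=\|A\|\,\|A^{-1}\|$. We need three facts about quasiconformal maps; see \cite{Vai} and \cite[Chapter 11]{H}. A homeomorphism of $\R^n$ that is smooth off a discrete set and satisfies $\kappa(Df)\le\kappa_0$ there is quasiconformal, with dilatation at most $\kappa_0^{n-1}$. A sequence of such maps with $|f_m(x)-x|\le1$ has a subsequence converging locally uniformly to a quasiconformal homeomorphism. Quasiconformal homeomorphisms of $\R^n$ are quasisymmetric.

Finally, Minkowski's second theorem \cite{Cas} says that the successive minima of a symmetric convex body $\mathcal K\subset\R^{n+1}$ with respect to $\Z^{n+1}$ satisfy $\lambda_1\cdots\lambda_{n+1}\operatorname{vol}\mathcal K\le2^{n+1}$.

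\section{Quasiconformal maps and isolated balls}\label{Upper}

Let $P_1,P_2,\dots$ be disjoint locally finite subsets of $\R^n$, which we call \textit{layers}. The \textit{isolation} of a point $a\in P_m$ is
$$\Delta(a)=\min\left\{1,\ \dist\big(a,(P_1\cup\dots\cup P_m)\setminus\{a\}\big)\right\}.$$

\begin{theorem}\label{Thm1}
For every $K\ge1$ there is a quasiconformal homeomorphism $f$ of $\R^n$, with dilatation bounded in terms of $n$ and $K$, such that for every $\eps>0$, $a\in\bigcup_mP_m$ and $0<r\le1$,
\begin{equation}\label{squeeze}
\diam f(B(a,r))\le C(n,K,\eps)\,r^{1-\eps}\min\left\{1,\left(\frac r{\Delta(a)}\right)^K\right\}.
\end{equation}
\end{theorem}

For a rational point $a$, let $q(a)$ be the least $q\in\mathbb N$ with $qa\in\Z^n$. To prove Theorem \ref{A} we take $P_q=\{a:q(a)=q\}$.

\begin{lemma}\label{count}
For $Q\ge1$ and $t>0$, a unit cube contains $\lesssim Q^{2n+2}t^n$ rational points $a$ with $Q\le q(a)<2Q$ and $\Delta(a)\le t$.
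\end{lemma}

\begin{proof}
This is trivial for $t\ge1$, so let $t<1$. We count modulo $\Z^n$. Write $a=p/q$ with $q=q(a)$. There is a point $p'/q'\ne a$ within distance $t$ of $a$ with $q'\le q$. Then $v=q'p-qp'$ is a nonzero integer vector with $|v|\le4Q^2t$.

Fix $q$ and $q'$, and let $g=\gcd(q,q')$. Since $v/g$ is a nonzero integer vector, there are at most $(12Q^2t/g)^n$ choices of $v$. For each of them the congruence $q'p\equiv v\pmod q$ has $g^n$ solutions $p$ modulo $q$. Summing over the $\lesssim Q^2$ pairs $(q,q')$ gives the bound.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{A}]
Let $f$ be given by Theorem \ref{Thm1}, and put $B_a=B(a,\sqrt n\,q(a)^{-1-\tau})$. Every point of $W_n(\tau)$ that is not rational lies in infinitely many of the balls $B_a$. So it suffices to estimate $\sum(\diam f(B_a))^s$ over the points $a$ of large denominator in a unit cube.

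Take $K=n$, so that $f$ does not depend on $\tau$. Let $1/n\le\tau\le1$ and
$$s>\frac{n+2-n\tau}{1+\tau}\ge1.$$
Consider the points with $Q\le q(a)<2Q$. Put $a$ in class $i$ if $i\ge0$ is the least integer with $\Delta(a)\le2^iQ^{-1-\tau}$. By Lemma \ref{count}, class $i$ has $\lesssim2^{in}Q^{n+2-n\tau}$ members. By \eqref{squeeze}, each member satisfies $\diam f(B_a)\lesssim2^{-in}Q^{-(1+\tau)(1-\eps)}$. Since $s>1$, the sum over all classes is
$$\lesssim Q^{n+2-n\tau-s(1+\tau)(1-\eps)}\sum_{i\ge0}2^{in(1-s)}\lesssim Q^{n+2-n\tau-s(1+\tau)(1-\eps)}.$$
For small $\eps$ the exponent is negative, so we can sum over $Q=2^j$. Thus $\dim_Hf(W_n(\tau))\le s$.

Now let $\tau>1$. Always $\Delta(a)\ge q(a)^{-2}$, so \eqref{squeeze} gives $\diam f(B_a)\lesssim q(a)^{-K(\tau-1)}$. A unit cube contains $\lesssim q^n$ points of $P_q$. Hence $\dim_Hf(W_n(\tau))\le(n+1)/(K(\tau-1))$, which tends to $0$ as $K\to\infty$.
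\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Take $P_i=\{x_i\}$. Choose $\beta\in(1/n,\alpha)$ and an integer $M$ with $M(n\beta-1)>1$. The probability that $M$ of the points $x_1,\dots,x_{i-1}$ lie in $B(x_i,i^{-\beta})$ is $\lesssim i^{-M(n\beta-1)}$. So almost surely this happens for only finitely many $i$.

Put $\gamma=(\alpha-\beta)/M$. For large $i$, one of the $M$ annuli
$$\{y:\rho\le|y-x_i|<i^\gamma\rho\},\qquad \rho=i^{-\alpha+j\gamma},\quad 0\le j<M,$$
contains none of $x_1,\dots,x_{i-1}$. For this $\rho$, let $a$ be the first point of the sequence in $B(x_i,\rho)$. Then $\Delta(a)\ge(i^\gamma-1)\rho$ and $B(x_i,i^{-\alpha})\subset B(a,2\rho)$. By \eqref{squeeze}, the image of $B(x_i,i^{-\alpha})$ has diameter $\lesssim i^{-K\gamma}$. So the image of the limsup set has dimension at most $1/(K\gamma)$, and $K$ is arbitrary.
\end{proof}

\section{Proof of Theorem \ref{Thm1}}\label{Proof1}

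Fix $K\ge1$ and put $\kappa_0=2(K+1)$. In this section constants depend only on $n$, $K$ and, where it appears, $\eps$.

\subsection{The model map}

The map below is close to a given linear map far from the origin. Moving inward, it first turns into a similarity and then into a radial stretching. The first change is made so gradually that it never increases the dilatation.

\begin{lemma}\label{model}
There are constants $0<c\le1/3$ and $M\ge1$ with the following property. For every matrix $A$ with $\kappa(A)\le\kappa_0$ and every $\rho>0$ there is a local homeomorphism $F$ of $\R^n$, smooth off the origin, such that:
\begin{itemize}
\item[(a)] $\kappa(DF)\le\max\{\kappa(A),K+1\}$, $\ \|DF\|\le(K+1)\|A\|$, and $\|D^2F(x)\|\le M\|DF(x)\|/|x|$;
\item[(b)] $|F(x)|\le e^K\|A\|\,|x|\,(|x|/\rho)^K$ for $|x|\le\rho$;
\item[(c)] $\|D^j(F-A)(x)\|\le M(\rho/|x|)^c\|A\|\,|x|^{1-j}$ for $|x|\ge\rho$ and $j=0,1,2$.
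\end{itemize}
\end{lemma}

\begin{proof}
Write $A=\lambda Oe^S$, where $\lambda>0$, $O$ is orthogonal, and $S$ is symmetric with least eigenvalue $0$. Then $\|S\|=\log\kappa(A)$ and $\|A\|=\lambda e^{\|S\|}$. Choose $c\le1/3$ with $c\log\kappa_0\le1/2$.

Fix a smooth function $\beta$ with $0\le\beta'\le1$, $\beta=0$ on $[0,\infty)$ and $\beta'=1$ on $(-\infty,-1]$. Put $h(v)=e^{c\beta(v)}$ and $\psi(v)=-K\beta(-v)$. Define $F(0)=0$ and
$$F(x)=\lambda\,e^{-\psi(v)}\,O\,e^{(1-h(v))S}x,\qquad v=\log(\rho/|x|).$$
Let $\xi=x/|x|$.

For $|x|\ge\rho$ we have $\psi=0$ and
$$DF=\lambda Oe^{(1-h)S}\big(I+h'S\xi\xi^T\big).$$
Here $0\le h'\le h/3$ and $h'\|S\|\le1/2$. Since $(1+u)/(1-u)\le e^{3u}$ for $0\le u\le1/2$, we get
$$\kappa(DF)\le e^{(1-h+3h')\|S\|}\le\kappa(A),\qquad \lambda/2\le\|DF\|\le\lambda e^{(1-h+h')\|S\|}\le\|A\|.$$
Also $h+|h'|+|h''|\lesssim(\rho/|x|)^c$. This gives (c), and the bound for $D^2F$ in this region.

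For $0<|x|\le\rho$ we have $h=1$ and
$$DF=\lambda e^{-\psi}O\big(I+\psi'\xi\xi^T\big),\qquad 0\le\psi'\le K.$$
Moreover $\|D^2F\|\lesssim\lambda e^{-\psi}/|x|$. This gives (a). Part (b) follows from $\psi(v)\ge K(v-1)$.

Near the origin $F$ is a constant multiple of $|x|^KOx$, and elsewhere $DF$ is invertible. So $F$ is a local homeomorphism.
\end{proof}

\subsection{Construction of the map}

Put $\delta_0=1$ and $\delta_m(x)=\min\{1,\dist(x,P_1\cup\dots\cup P_m)\}$. These functions are $1$-Lipschitz, and $\Delta(a)\le\delta_{m-1}(a)$ for $a\in P_m$. Let $\Lambda_0\ge45$ be a large constant, chosen below.

We assign to each $a\in P_m$ a \textit{depth} $k(a)$ and a ball $\mathcal B(a)$, by induction on $m$. If $a$ lies in no ball of an earlier layer, put $k(a)=1$. Otherwise let $\mathcal B(b)$ be the ball containing $a$ from the latest earlier layer, and put $k(a)=k(b)+1$. Then set
$$\Lambda(a)=\Lambda_0k(a)^2,\qquad R(a)=\Delta(a)/\Lambda(a),\qquad \mathcal B(a)=B(a,R(a)).$$
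The balls of one layer form a locally finite family with disjoint closures, and these closures avoid all points of earlier layers.

With $a$ and $b$ as above we have $\delta_{m-1}(a)\le|a-b|<\Delta(b)/k(b)^2$. By induction,
\begin{equation}\label{factorial}
\delta_{m-1}(a)\le\big((k(a)-1)!\big)^{-2}\qquad(a\in P_m).
\end{equation}
Consequently, for every fixed $C_0\ge 1$ and $\eps>0$,
\begin{equation}\label{depth}
C_0^{\,k(a)}\lesssim\delta_{m-1}(a)^{-\eps}\le\Delta(a)^{-\eps}.
\end{equation}

We construct homeomorphisms $f_m$ of $\R^n$, starting with $f_0=\mathrm{id}$. The map $f_m$ will be smooth off $P_1\cup\dots\cup P_m$ and will satisfy there
\begin{equation}\label{second}
\|D^2f_m(x)\|\le M\|Df_m(x)\|/\delta_m(x).
\end{equation}
It will be the identity near any point lying in no ball of the first $m$ layers. At any other point $x$ where it is smooth it will satisfy
\begin{equation}\label{first}
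\kappa(Df_m(x))\le(K+1)\exp\sum_{j=1}^k\frac1{4j^2},\qquad \|Df_m(x)\|\le(K+1)^k,
\end{equation}
where $k$ is the depth of the ball containing $x$ from the latest of these layers. Since $\pi^2/24<\log2$, this implies $\kappa(Df_m)\le\kappa_0$.

Suppose $f_{m-1}$ has been constructed. Outside the balls of layer $m$, put $f_m=f_{m-1}$. For $a\in P_m$ write $k,\Lambda,R$ for $k(a),\Lambda(a),R(a)$. Let $F$ be the map of Lemma \ref{model} for
$$A=Df_{m-1}(a),\qquad\rho=\rho(a)=R\Lambda^{-1/c}\le R/2.$$
Fix a smooth function $\chi$ equal to $1$ on $B(0,1/2)$ and with compact support in $B(0,1)$. For $|x|<R$ define
$$f_m(a+x)=\chi(x/R)\big(f_{m-1}(a)+F(x)\big)+\big(1-\chi(x/R)\big)f_{m-1}(a+x).$$

By induction, $A$ satisfies the bounds \eqref{first} with $k-1$ in place of $k$. So for $0<|x|<R/2$, both \eqref{second} and \eqref{first} follow from Lemma \ref{model}(a) and the inequality $\delta_m(a+x)\le|x|$.

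Consider the annulus $R/2\le|x|<R$. On $\mathcal B(a)$ we have $\delta_{m-1}\ge\Delta(a)/2$. If $\Lambda_0\ge4M$, then \eqref{second} for $f_{m-1}$ and Gronwall's inequality give
$$\|Df_{m-1}\|\le2\|A\|,\qquad\|D^2f_{m-1}\|\le\frac{4M\|A\|}{\Lambda R}\qquad\text{on }\mathcal B(a).$$
On the annulus we also have $(\rho/|x|)^c\le2/\Lambda$. By Taylor's formula and Lemma \ref{model}(c), both maps in the definition of $f_m$ differ there from $f_{m-1}(a)+Ax$ by a function whose $j$-th derivative is $\lesssim\|A\|R^{1-j}/\Lambda$, for $j=0,1,2$. Therefore
$$\|Df_m-A\|+R\|D^2f_m\|\le\frac{C_1\|A\|}{\Lambda_0k^2}$$
on the annulus, with $C_1$ independent of $\Lambda_0$. Now fix $\Lambda_0=\Lambda_0(n,K)$ so large that this implies
$$\kappa(Df_m)\le\kappa(A)e^{1/(4k^2)},\qquad\tfrac12\|A\|\le\|Df_m\|\le2\|A\|,\qquad\|D^2f_m\|\le\|Df_m\|/R.$$
This proves \eqref{second} and \eqref{first} on the annulus. Outside the new balls they persist, because $\delta_m\le\delta_{m-1}$.

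The map $f_m$ is a local homeomorphism everywhere. On $\mathcal B(a)$ we have $|f_m-f_{m-1}|\lesssim(K+1)^k\Delta(a)$, which is bounded by \eqref{factorial}. So $f_m$ is proper. A proper local homeomorphism of $\R^n$ is a covering map, hence a homeomorphism. This completes the induction.

\subsection{Passing to the limit}

The homeomorphism $g_m=f_{m-1}^{-1}\circ f_m$ maps each ball of layer $m$ onto itself and fixes all other points. We claim that for $m'>m\ge0$ and all $y$,
\begin{equation}\label{drift}
|g_{m+1}\circ\dots\circ g_{m'}(y)-y|\le\delta_m(y)/10.
\end{equation}

Let $\mathcal B(a_1),\dots,\mathcal B(a_l)$ be the balls in which the point is moved, listed by increasing layer. Consecutive balls meet, so
$$\Lambda_0R(a_{i+1})\le|a_{i+1}-a_i|\le R(a_i)+R(a_{i+1}).$$
Hence $R(a_{i+1})\le R(a_i)/2$, and the total displacement is at most $4R(a_1)$. The point ends in $\mathcal B(a_1)$, so $|y-a_1|\le5R(a_1)$. Thus
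$$\Lambda_0R(a_1)\le\delta_m(a_1)\le\delta_m(y)+5R(a_1).$$
Since $\Lambda_0\ge45$, this proves \eqref{drift}.

Taking $m=0$ gives $|f_{m'}(y)-y|\le1/10$. So a subsequence of $(f_m)$ converges to a quasiconformal homeomorphism $f$ with $|f(y)-y|\le1/10$. By \eqref{drift},
\begin{equation}\label{limit}
f(y)\in f_m\big(\overline B(y,\delta_m(y)/10)\big)\qquad\text{for all }y\text{ and }m.
\end{equation}

\subsection{The diameter estimate}

Suppose that $y$ lies in a ball $\mathcal B(b)$ of layer $l\le m$. Then $\delta_{m-1}(y)\le\delta_{l-1}(y)\le2\delta_{l-1}(b)$. So \eqref{depth} and \eqref{first} give
\begin{equation}\label{deriv}
\|Df_m(y)\|\lesssim\delta_{m-1}(y)^{-\eps}
\end{equation}
wherever $f_m$ is smooth.

Let $a$ be a point of some layer. We first show that
\begin{equation}\label{holder}
\diam f(B(a,r))\lesssim r^{1-\eps}\qquad(0<r\le1).
\end{equation}
This is clear for $r>1/4$. Otherwise let $m\ge1$ be least with $\delta_m(a)<4r$. On $B(a,r)$ we have $\delta_m<5r$, so \eqref{limit} gives $f(B(a,r))\subset f_m(B(a,2r))$. On $B(a,2r)$ we have $\delta_{m-1}\ge2r$. Now \eqref{deriv} gives \eqref{holder}.

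It remains to treat $r\le\Delta(a)$. Let $a\in P_m$. By \eqref{depth}, both $\|Df_{m-1}(a)\|$ and $\Delta(a)/\rho(a)=\Lambda(a)^{1+1/c}$ are $\lesssim\Delta(a)^{-\eps}\le r^{-\eps}$.

If $2r>\rho(a)$, then $(r/\Delta(a))^K\gtrsim r^{K\eps}$, and we use \eqref{holder}. If $2r\le\rho(a)$, we use Lemma \ref{model}(b) and the inclusion $f(B(a,r))\subset f_m(B(a,2r))$, which again follows from \eqref{limit}. In both cases
$$\diam f(B(a,r))\lesssim r^{1-(K+1)\eps}\big(r/\Delta(a)\big)^K.$$
As $\eps$ is arbitrary, Theorem \ref{Thm1} follows. \qed

\section{Tubes and conformal dimension}\label{Lower}

\begin{definition}\label{tube}
Let $1\le k<n$, $\sigma\ge1$ and $0<c\le1$. Let $L_1,L_2,\dots$ be affine $k$-planes in $\R^n$ and $(r_j)$ a bounded sequence of positive numbers. Assume that:
\begin{itemize}
\item[(i)] for every $\eps>0$, each bounded set meets only finitely many $L_j$ with $r_j>\eps$;
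\item[(ii)] every $x\notin\bigcup_jL_j$ satisfies $\dist(x,L_j)<r_j$ for infinitely many $j$.
\end{itemize}
Put $T_j=\{x:\dist(x,L_j)<cr_j^\sigma\}$. We call $\limsup_jT_j$ a \textit{tube set of exponent} $s=k+(n-k)/\sigma$.
\end{definition}

\begin{theorem}\label{Thm2}
A finite or countable intersection of tube sets of exponent $s$ is dense and has conformal dimension at least $s$.
\end{theorem}

To apply this we find a tube set inside $W_n(\tau)$. A \textit{rational line} is a line
$$L=\{a/b+tu:t\in\R\},\qquad a\in\Z^n,\quad b\in\mathbb N,\quad u\in\Z^n\setminus\{0\}.$$
Its \textit{height} $H(L)$ is the least value of $b|u|$ over all such representations. Shifting $a$ by multiples of $u$ shows that a bounded set meets only finitely many rational lines of bounded height.

\begin{lemma}\label{lines}
There is $C=C(n)$ such that every $x$ lying on no rational line satisfies
$$\dist(x,L)<CH(L)^{-\frac{n+1}{n-1}}$$
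for infinitely many rational lines $L$.
\end{lemma}

\begin{proof}
For large $T$ consider the body
$$\{(q,p)\in\R\times\R^n:\ |q|\le T^n,\ |p-qx|\le1/T\}.$$
Its volume depends only on $n$. Minkowski's second theorem gives
$$(\lambda_1\lambda_2)^{(n+1)/2}\le\lambda_1\cdots\lambda_{n+1}\lesssim1.$$
Take independent integer vectors $(q,p)$ and $(q',p')$ realizing $\lambda_1$ and $\lambda_2$. Put $\xi=p-qx$ and $\xi'=p'-q'x$, and let $v=qp'-q'p=q\xi'-q'\xi$. Then
$$|v|\lesssim T^{n-1},\qquad|\xi\wedge\xi'|\lesssim T^{-2}.$$

If $q=q'=0$, then $|\xi\wedge\xi'|\ge1$, which is impossible for large $T$. So a unimodular change turns the two vectors into $(b,a)$ and $(0,u)$, with $b\ge1$ and $u\ne0$. Then $v=\pm bu$ and $\xi\wedge\xi'=\pm(a-bx)\wedge u$.

The line $L=\{a/b+tu\}$ has $H(L)\le|v|$, and
$$\dist(x,L)=\frac{|\xi\wedge\xi'|}{|v|}\lesssim\frac1{T^2|v|}\lesssim|v|^{-\frac{n+1}{n-1}}\le H(L)^{-\frac{n+1}{n-1}}.$$
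These distances are positive and tend to $0$ as $T\to\infty$, so infinitely many lines occur.
\end{proof}

\begin{lemma}\label{transfer}
For $0<\tau<1$ there is $c(\tau)>0$ such that $y\in W_n(\tau)$ whenever
$$\dist(y,L)<c(\tau)H(L)^{-\frac{1+\tau}{1-\tau}}$$
for infinitely many rational lines $L$.
\end{lemma}

\begin{proof}
Let $L=\{a/b+tu\}$ be such a line, with $H=H(L)=b|u|$. Since $b\le H$, we can choose a multiple $Q=Mb$ of $b$ with
$$(2H)^{1/(1-\tau)}\le Q\le2(2H)^{1/(1-\tau)}.$$
If $c(\tau)$ is small enough, there is a point $x=a/b+tu$ on $L$ with $|y-x|<Q^{-1-\tau}/2$.

By Dirichlet's theorem there are integers $l$ and $1\le m\le M$ with $|mbt-l|<1/M$. Put $q=mb\le Q$ and $p=ma+lu$. Then $|qx-p|<|u|/M=H/Q\le Q^{-\tau}/2$. Hence
$$|qy-p|<Q^{-\tau}\le q^{-\tau}.$$
The heights of the given lines are unbounded, and so are the numbers $Q$. Therefore either infinitely many pairs $(p,q)$ occur or $y$ is rational. In both cases $y\in W_n(\tau)$.
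\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{A}]
Let $1/n\le\tau<1$. Enumerate the rational lines as $L_j$, and put
$$r_j=CH(L_j)^{-\frac{n+1}{n-1}},\qquad\sigma=\frac{(n-1)(1+\tau)}{(n+1)(1-\tau)}.$$
The inequality $\sigma\ge1$ is equivalent to $\tau\ge1/n$. By Lemmas \ref{lines} and \ref{transfer}, $W_n(\tau)$ contains a tube set of exponent
$$1+\frac{n-1}\sigma=\frac{n+2-n\tau}{1+\tau},$$
and Theorem \ref{Thm2} applies.

For $\tau=1$, Dirichlet's theorem shows that $W_n(1)$ contains the first coordinate axis. So its conformal dimension is at least $1$. Together with Section \ref{Upper}, this proves Theorem \ref{A}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Fix a coordinate $i$. Consider the hyperplanes $\{x_i=p/q\}$, with $p/q$ in lowest terms and radii $q^{-2}$. By Dirichlet's theorem they satisfy the conditions of Definition \ref{tube}. Taking $\sigma=(1+\tau)/2$, we see that $\{x:x_i\in W_1(\tau)\}$ contains a tube set of exponent $s=n-1+2/(1+\tau)$. Intersecting over $i$ gives $\confdim W_1(\tau)^n\ge s$.

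Conversely, $\dim_HW_1(\tau)^n\le\dim_H(W_1(\tau)\times\R^{n-1})\le s$. The statement about the factors follows from the Jarn\'ik--Besicovitch theorem and Kovalev's theorem.
\end{proof}

\section{Proof of Theorem \ref{Thm2}}\label{Proof2}

Fix a quasisymmetric metric $\theta$. Call an open set $U$ \textit{$t$-full} if there is $c_U\in(0,1]$ such that
$$\sum_{D\in\calC}|D|_\theta^t\ge c_U|Q|_\theta^t$$
for every dyadic cube $Q$ and every cover $\calC$ of $U\cap Q$ by dyadic cubes.

\begin{lemma}\label{intersect}
If $U_1,U_2,\dots$ are $t$-full, then $\overline Q\cap\bigcap_jU_j$ has positive Hausdorff $t$-measure in the metric $\theta$, for every dyadic cube $Q$.
\end{lemma}

\begin{lemma}\label{full}
In the setting of Definition \ref{tube}, the set $\bigcup_{j\ge N}T_j$ is $t$-full for all $N$ and all $1<t<s$.
\end{lemma}

The theorem follows at once. An intersection of tube sets is a countable intersection of the open sets in Lemma \ref{full}. By Lemma \ref{intersect} it is dense and has dimension at least $s$ in every quasisymmetric metric. Now apply Lemma \ref{QS}(i).

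\subsection{Proof of Lemma \ref{intersect}}

Write $c_j=c_{U_j}$ and $Q_1=Q$. Suppose that $E=\overline Q_1\cap\bigcap_jU_j$ has measure zero.

A bounded set with more than one point lies in the interior of a union of $3^n$ dyadic cubes of comparable size, and a point lies in the interior of such a union of arbitrarily small cubes. By Lemma \ref{QS}(ii), there is therefore a family $\calC$ of dyadic cubes whose union $G$ contains $E$ in its interior, with
$$\sum_{D\in\calC}|D|_\theta^t<c_1|Q_1|_\theta^t.$$
For a dyadic cube $Q'$, let $\mu(Q')$ be the sum of $|D|_\theta^t$ over the cubes $D\in\calC$ contained in $Q'$.

Let $Z$ be the set of points $x$ for which $\mu(Q')/|Q'|_\theta^t$ does not tend to $0$ as the dyadic cube $Q'$ shrinks to $x$. We claim that $Z$ has dyadic covers with arbitrarily small sum of $t$-th powers of $\theta$-diameters. Fix $\lambda>0$ and a finite subfamily $\calC_0\subset\calC$. Consider the maximal dyadic cubes $Q'$ that are smaller than every member of $\calC_0$ and satisfy $\mu(Q')>\lambda|Q'|_\theta^t$. They are disjoint and cover the points where the upper limit exceeds $\lambda$. They satisfy
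$$\sum|Q'|_\theta^t\le\lambda^{-1}\sum_{D\in\calC\setminus\calC_0}|D|_\theta^t.$$
The right side can be made arbitrarily small. Taking $\lambda=1,1/2,1/3,\dots$ proves the claim.

Suppose that $Q_j$ lies in no member of $\calC$ and that $\mu(Q_j)<c_j|Q_j|_\theta^t$. This holds for $j=1$. Since $U_j$ is $t$-full, there is a point
$$x_j\in(U_j\cap Q_j)\setminus(G\cup Z).$$
Choose a dyadic cube $Q_{j+1}\subsetneq Q_j$ containing $x_j$, so small that $\overline Q_{j+1}\subset U_j$ and $\mu(Q_{j+1})<c_{j+1}|Q_{j+1}|_\theta^t$. It lies in no member of $\calC$, because $x_j\notin G$. So the construction continues.

The points $x_j$ lie outside $G$ and converge to a point of $E$. This is impossible, since $E$ lies in the interior of $G$. \qed

\subsection{Proof of Lemma \ref{full}}

Put $U=\bigcup_{j\ge N}T_j$ and $t'=t/(t-1)$. Call a ball $B=B(z,2r)$ \textit{admissible} if $z\in L_j$ and $r=r_j\le1$ for some $j\ge N$. By Definition \ref{tube}, every point outside $\bigcup_jL_j$ lies in arbitrarily small admissible balls.

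\medskip\noindent\textit{Step 1: one ball.} Let $B=B(z,2r)$ be admissible, and let $\calC$ be a cover of $U\cap B$ by dyadic cubes of side at most $r$. We show that
\begin{equation}\label{oneball}
\sum_{D\in\calC}|D|_\theta^t\gtrsim r^{n-s}|B|_\theta^t.
\end{equation}

The set $U\cap B$ contains a rectangular box with $k$ sides of length $r/\sqrt n$ and $n-k$ sides of length $cr^\sigma/(2\sqrt n)$. Write the box as a union of segments $I_y$ parallel to one of the first $k$ sides. Let $\nu$ be normalized Lebesgue measure on the cross-section, and put $\nu_D=\nu\{y:I_y\cap D\ne\emptyset\}$. Since $0<s-k\le n-k$ and $\sigma(s-k)=n-k$,
$$\nu_D\lesssim\left(\frac{\ell(D)}r\right)^{k-1}\min\left\{1,\frac{\ell(D)}{r^\sigma}\right\}^{n-k}\le\ell(D)^{s-1}r^{1-n}.$$

Put $\alpha=(s-1)/(t-1)>1$. A segment $I_y$ meets $\lesssim r/\ell$ dyadic cubes of side $\ell\le r$. Hence
$$\sum_D\nu_D^{t'}\lesssim r^{\frac{1-n}{t-1}}\int\sum_{D\cap I_y\ne\emptyset}\ell(D)^\alpha\,d\nu(y)\lesssim r^{\frac{1-n}{t-1}+\alpha}=r^{\frac{s-n}{t-1}}.$$
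By Lemma \ref{QS}(ii), $|I_y|_\theta\gtrsim|B|_\theta$. Integrating \eqref{chain} against $\nu$ and using H\"older's inequality gives
$$|B|_\theta^t\lesssim\Big(\sum_D|D|_\theta\,\nu_D\Big)^t\le\Big(\sum_D|D|_\theta^t\Big)\Big(\sum_D\nu_D^{t'}\Big)^{t-1}\lesssim r^{s-n}\sum_D|D|_\theta^t.$$
This is \eqref{oneball}.

\medskip\noindent\textit{Step 2: one cube.} Let $Q$ be a dyadic cube of side $\ell$, and let $\calC$ cover $U\cap Q$. We may assume that the cubes of $\calC$ are disjoint and contained in $Q$. Let $B_0$ be the ball of radius $\ell/4$ concentric with $Q$.

Consider the admissible balls $B(z,2r)\subset Q$ with $r^{s-t}\le\ell^{n-t}$. They cover $B_0\setminus\bigcup_jL_j$. By the $5r$-covering lemma we can choose among them balls $B_i=B(z_i,2\rho_i)$ such that the $nB_i$ are disjoint and the $5nB_i$ still cover this set.

If $B_i$ meets a cube $D\in\calC$ of side greater than $\rho_i$, then $5nB_i$ lies in a fixed dilate $D^*$ of $D$. Let $J$ be the set of the remaining indices. For $i\in J$, the cubes of $\calC$ that meet $B_i$ lie in $nB_i$, so they are different for different $i$. By \eqref{oneball} and the choice of radii,
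$$\sum_{i\in J}|B_i|_\theta^t\,(\rho_i/\ell)^{n-t}\le\sum_{i\in J}|B_i|_\theta^t\,\rho_i^{n-s}\lesssim\sum_{D\in\calC}|D|_\theta^t.$$

Let $\mathcal F$ consist of the cubes $D^*$ with $D\in\calC$ and the balls $5nB_i$ with $i\in J$. It covers $B_0\setminus\bigcup_jL_j$. Write $d_F=\diam F$. By disjointness and Lemma \ref{QS}(ii),
\begin{equation}\label{family}
\sum_{F\in\mathcal F}d_F^n\lesssim\ell^n,\qquad\sum_{F\in\mathcal F}|F|_\theta^t\,d_F^{n-t}\lesssim\ell^{n-t}\sum_{D\in\calC}|D|_\theta^t.
\end{equation}

Choose a direction parallel to none of the planes $L_j$. Each line in this direction meets $\bigcup_jL_j$ in a countable set. If the line passes within $\ell/8$ of the center of $Q$, then \eqref{chain} and Lemma \ref{QS}(ii) show that the sets of $\mathcal F$ meeting it satisfy $\sum|F|_\theta\gtrsim|Q|_\theta$. Integrating over these lines and applying H\"older's inequality, we get
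$$|Q|_\theta\,\ell^{n-1}\lesssim\sum_F|F|_\theta\,d_F^{n-1}\le\Big(\sum_F|F|_\theta^t\,d_F^{n-t}\Big)^{1/t}\Big(\sum_Fd_F^n\Big)^{1/t'}.$$
Now insert \eqref{family}. Since $(n-t)/t+n/t'=n-1$, the powers of $\ell$ cancel. We obtain
$$|Q|_\theta^t\lesssim\sum_{D\in\calC}|D|_\theta^t,$$
with a constant independent of $Q$ and $\calC$. \qed

\end{document}
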